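\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=30truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\G}{\mathsf{G}}
\newcommand{\dee}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Two-sided estimates of the fundamental solution\\
to the heat equation with a dynamical boundary condition\\
in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two-sided estimates, for all times, of the fundamental solution to the heat equation with a dynamical boundary condition. The domain is any uniform domain with Ahlfors regular boundary, for example a bounded or exterior Lipschitz domain, and the coefficients are symmetric, uniformly elliptic and merely measurable. In bounded domains the estimates are uniform in the large diffusion limit. In the half-space, where bounds with two different Gaussian factors were known, we determine the fundamental solution up to a multiplicative constant. As an application, we obtain two-sided estimates of the heat kernel of the Dirichlet-to-Neumann operator on every bounded Lipschitz domain.
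\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We study the pointwise behavior of the fundamental solution $G$ to the problem
\begin{equation}
\tag{H}\label{eq:H}
\left\{
\begin{array}{ll}
\epsilon\partial_t u-\operatorname{div}(A(x)\nabla u)=0 & \mbox{in}\quad\Omega\times(0,\infty),\vspace{3pt}\\
\partial_t u+\partial_\nu u=0 & \mbox{on}\quad\pO\times(0,\infty),\vspace{3pt}\\
u(x,0)=\phi^i(x) & \mbox{in}\quad\Omega,\vspace{3pt}\\
u(x,0)=\phi^b(x) & \mbox{on}\quad\pO,
\end{array}
\right.
\end{equation}
where $\Omega\subsetneq\R^N$ is a domain, $N\ge2$, and $\partial_\nu$ is the outer conormal derivative, taken in the weak sense with respect to a measure $\sigma$ on $\pO$. Write $\delta(x):=\operatorname{dist}(x,\pO)$ and $B(x,r):=\{y\in\oO:|x-y|<r\}$. Our assumptions are as follows.
\begin{itemize}
\item[(A1)] $\Omega$ is uniform: there is $C>0$ such that any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $C|x-y|$, each point $z$ of which satisfies $\min\{|z-x|,|z-y|\}\le C\delta(z)$.
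\item[(A2)] There are $d\in(N-2,N)$ and $C>0$ such that $C^{-1}r^d\le\sigma(B(\xi,r))\le Cr^d$ for $\xi\in\pO$ and $0<r\le1$.
\item[(A3)] The matrix $A$ is real, symmetric, bounded, measurable and uniformly elliptic.
\item[(A4)] $0<\epsilon\le1$, and $\epsilon=1$ if $\Omega$ is unbounded.
\end{itemize}
Bounded and exterior Lipschitz domains, and domains above a Lipschitz graph, satisfy (A1) and (A2) with $d=N-1$ and $\sigma$ the surface measure. The von Koch snowflake satisfies them with $d=\log4/\log3$. The restriction $d>N-2$ is natural, since otherwise $\pO$ has zero capacity. Any fixed $\epsilon>0$ reduces to $\epsilon=1$ on rescaling $t$ and $\sigma$. The purpose of (A4) is to obtain constants independent of $\epsilon$ in bounded domains.

Problem~\eqref{eq:H} models heat conduction in a body whose surface stores heat (see \cite{C}). Its solvability is studied in \cite{DPZ,E}, among many other works, and the large diffusion limit $\epsilon\to+0$ in \cite{FIK,FIKL}. The associated process is a sticky reflected diffusion; see \cite{GV} for its construction and \cite{W} for functional inequalities. For the half-space $\R^N_+$ with $A=I$ and $\epsilon=1$, Ishige, Katayama and Kawakami~\cite{IKK1} found that
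\begin{equation}\label{eq:half}
\begin{split}
G(x,y,t)&=\Gamma_N(x-y,t)-\Gamma_N(x-y^*,t)+H(x,y,t),\\
H(x,y,t)&=\int_0^t\frac{x_N+y_N+\tau}{t-\tau}\,\Gamma_N(x-y^*+\tau e_N,t-\tau)\,\dee\tau,
\end{split}
\end{equation}
where $\Gamma_N(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, $y^*:=(y',-y_N)$ and $e_N:=(0,\dots,0,1)$. They deduced that $H$ is comparable to the Poisson kernel when $t$ and $|x-y^*|^2/t$ are bounded. Elsewhere they bounded $H$ from above in terms of $\Gamma_N(x-y^*,t)$ and from below in terms of $\Gamma_N(x-y^*,t/2)$. In \cite{IKK2} they extended the formula and the bounds to a boundary condition with tangential diffusion, again in the half-space. Both papers rely on an explicit formula, and we know of no two-sided estimate of $G$ in general domains, even smooth ones. In this paper we prove such estimates under (A1)--(A4), and we close the gap between the two bounds in the half-space. We do not treat tangential diffusion.
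\medskip

We fix some notation. The letters $C$ and $c$ stand for positive constants which may change from line to line. They may depend on $\Omega$, $\sigma$ and $A$, but never on $\epsilon$ or on the space and time variables. We write $f\asymp g$ if $cg\le f\le Cg$. Set
$$
\dee m:=\epsilon\,\dee x+\dee\sigma,\qquad
\E(u,v):=\int_\Omega A\nabla u\cdot\nabla v\,\dee x,\qquad \E(u):=\E(u,u).
$$
The weak form of \eqref{eq:H} is $\int\partial_tu\,\varphi\,\dee m+\E(u,\varphi)=0$ for all $\varphi\in H^1(\Omega)$. It defines a semigroup $\G(t)$ on $L^2(\oO,m)=L^2(\Omega)\times L^2(\pO)$, and $G$ is its continuous kernel with respect to $m$ (see Lemma~\ref{L:basic}). Thus the solution is
$$
u(x,t)=\epsilon\int_\Omega G(x,y,t)\phi^i(y)\,\dee y+\int_{\pO}G(x,y,t)\phi^b(y)\,\dee\sigma(y).
$$
Let $p_D$ be the Dirichlet heat kernel of $\operatorname{div}(A\nabla\,\cdot\,)$ in $\Omega$, set equal to zero if $x$ or $y$ lies on $\pO$. As in \eqref{eq:half}, we write
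$$
G=G_D+H,\qquad G_D(x,y,t):=\epsilon^{-1}p_D(x,y,t/\epsilon).
$$
Two-sided estimates of $p_D$ are known (see Proposition~\ref{P:D}), so the task is to estimate $H$.

If $\Omega$ is bounded, let $h>0$ be the first Dirichlet eigenfunction. If $\Omega$ is unbounded, let $h$ be a harmonic profile, that is, a positive solution of $\operatorname{div}(A\nabla h)=0$ in $\Omega$ vanishing on $\pO$ (see \cite{GS}). Set
\begin{gather*}
h_r(x):=\sup_{\Omega\cap B(x,r)}h,\qquad V(r):=\min\{r,\diam\Omega\}^N,\\
\gamma:=d+2-N\in(0,2),\qquad \ell=\ell_t:=\min\{t^{1/\gamma},t^{1/2}\}.
\end{gather*}
For $x,y\in\oO$, $0<t\le1$ and $c>0$, we put $R:=|x-y|+\ell$ and
\begin{equation}\label{eq:P}
P(x,y,t):=\frac{1}{tR^{N-2}}\frac{h_\ell(x)h_\ell(y)}{h_R(x)h_R(y)},\qquad
K_c(x,y,t):=P(x,y,t)\exp\left(-c\frac{\epsilon|x-y|^2}{t}\right).
\end{equation}
The function $P$ replaces the Poisson kernel. Indeed, in the half-space $\ell=t$ for $t\le1$ and $h_r(x)=x_N+r$, so that $P(x,\xi,t)\asymp(x_N+t)|x-\xi+te_N|^{-N}$ for $\xi\in\pO$.
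\medskip

Our main result is the following.
\begin{theorem}\label{T:main}
Assume {\rm (A1)--(A4)}. There exist $C,c>0$, independent of $\epsilon$, such that the following assertions hold for all $x,y\in\oO$.
\begin{itemize}
\item[{\rm (1)}] If $0<t\le1$ and $\xi\in\pO$, then
$$
C^{-1}K_C(x,\xi,t)\le G(x,\xi,t)\le CK_c(x,\xi,t).
$$
\item[{\rm (2)}] If $0<t\le1$, then
$$
C^{-1}\int_{\pO}K_C(x,\xi,t)K_C(y,\xi,t)\,\dee\sigma(\xi)\le H(x,y,t)
\le C\int_{\pO}K_c(x,\xi,t)K_c(y,\xi,t)\,\dee\sigma(\xi).
$$
\item[{\rm (3)}] If $t\ge1$, then
$$
\frac{C^{-1}}{V(\sqrt t)}\exp\left(-C\frac{|x-y|^2}{t}\right)\le G(x,y,t)\le\frac{C}{V(\sqrt t)}\exp\left(-c\frac{|x-y|^2}{t}\right).
$$
\end{itemize}
\end{theorem}
As is usual for measurable coefficients, the constants in the two exponentials differ. In the half-space we can give one function which bounds $H$ from both sides. This sharpens \cite[Theorem~1.2]{IKK1}.
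\begin{theorem}\label{T:half}
Let $N\ge1$, and let $H$ be given by \eqref{eq:half}. For $x,y\in\overline{\R^N_+}$ and $t>0$, set
$$
s:=x_N+y_N,\qquad q:=\frac{|x-y^*|^2}{4t}+\frac s2+\min\{t,\sqrt t\}.
$$
Then, with constants depending only on $N$,
$$
\frac{H(x,y,t)}{\Gamma_N(x-y^*,t)}\asymp
\left\{
\begin{array}{ll}
(s+t)q^{-N/2} & \mbox{if}\quad q\le1,\vspace{3pt}\\
sq^{-1}+tq^{-2} & \mbox{if}\quad q\ge1.
\end{array}
\right.
$$
\end{theorem}
For example, $H(x,y,1)\asymp(1+|x-y|)^{-4}\Gamma_N(x-y,1)$ when $x$ and $y$ lie on the boundary. Hence neither bound in \cite{IKK1} has the exact order at infinity.

In the two most familiar situations the integral in Theorem~\ref{T:main}-(2) can be evaluated.
\begin{corollary}\label{C:explicit}
Assume {\rm (A1)--(A4)} with $\sigma$ the surface measure. For $x,y\in\oO$ and $0<t\le1$, set $\varrho:=|x-y|+\delta(x)+\delta(y)+t$. Then
\begin{equation}\label{eq:cor}
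C^{-1}\,\Xi\,e^{-C\epsilon\varrho^2/t}\le H(x,y,t)\le C\,\Xi\,e^{-c\epsilon\varrho^2/t}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[{\rm (1)}] $\Omega$ is a bounded Lipschitz domain, $A=I$, and
\begin{equation}\label{eq:Xi}
\Xi:=\left(\frac1{\delta(x)+t}+\frac1{\delta(y)+t}\right)\frac{h_t(x)h_t(y)}{\varrho^{N-2}h_\varrho(x)h_\varrho(y)};
\end{equation}
\item[{\rm (2)}] $\Omega$ is a bounded or exterior domain of class $C^{1,\alpha}$ for some $\alpha>0$, $A$ is H\"older continuous, and $\Xi:=(\delta(x)+\delta(y)+t)\varrho^{-N}$.
\end{itemize}
\end{corollary}

The difficulty in Theorem~\ref{T:main} is that $m$ is not a doubling measure, and that the boundary and the interior evolve on the different length scales $\ell$ and $\sqrt{t/\epsilon}$. The standard theory of Gaussian bounds therefore does not apply to $G$. We work instead with the Laplace transform of $G$, which is the Green function of a Robin problem. David, Decio, Engelstein, Filoche, Mayboroda and Michetti~\cite{DDE} showed that a Robin Green function behaves like the Dirichlet one evaluated at points moved away from the boundary. Lemmas~\ref{L:Harnack} and \ref{L:key} below are a form of this principle, for which we give a separate proof. The step from the Laplace transform back to a fixed time is Lemma~\ref{L:time}.

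The paper proceeds as follows. Section~2 collects known heat kernel estimates and constructs $G$. Section~3 contains the proofs of Theorems~\ref{T:main} and \ref{T:half} and of Corollary~\ref{C:explicit}. In Section~4 we let $\epsilon\to+0$ and estimate the heat kernel of the Dirichlet-to-Neumann operator.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
By (A1), $|B(x,r)|\asymp V(r)$ for $x\in\oO$ and $r>0$. For $r\le1$, the set $B(x,r)$ contains a Euclidean ball of radius $cr$ on which $\delta\ge cr$. We call it an \emph{interior ball} of $B(x,r)$. By (A2), $|\pO|=0$ and
\begin{equation}\label{eq:vol}
m(B(x,r))\le Cr^d\quad\mbox{for }r\le1,\qquad m(B(x,r))\le CV(r)\quad\mbox{for }r\ge1.
\end{equation}

We shall use the usual chaining argument in the following form. Let $k_s$ be the densities of a positive semigroup on $\oO$ with respect to a measure $\ge\dee x$. There is $c_*=c_*(\Omega)>0$ such that, for $n\ge1$ and $r>0$, with $r\le1$ if $\Omega$ is bounded,
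\begin{equation}\label{eq:chain}
k_{s/n}(z,w)\ge ar^{-N}\ \mbox{ for }|z-w|\le r
\quad\Longrightarrow\quad
k_s(x,y)\ge(ca)^nr^{-N}\ \mbox{ for }|x-y|\le c_*nr.
\end{equation}
To see this, place $n-1$ points at spacing at most $r/3$ along a curve from $x$ to $y$, and integrate over the balls of radius $r/3$ around them.

\subsection{Neumann and Dirichlet heat kernels}
The following two results are the main tools taken from the literature.
\begin{proposition}[{\cite[Theorem~3.10]{GS}}, see also \cite{M}]\label{P:N}
$(\E,H^1(\Omega))$ is a regular, strongly local and conservative Dirichlet form on $L^2(\oO,\dee x)$. Its semigroup $T_s$ has a continuous kernel $p$, and for $x,y\in\oO$ and $s>0$,
\begin{equation}\label{eq:N}
\frac{c}{V(\sqrt s)}e^{-C|x-y|^2/s}\le p(x,y,s)\le\frac{C}{V(\sqrt s)}e^{-c|x-y|^2/s}.
\end{equation}
\end{proposition}
We recall three standard consequences (see \cite{GS,St}). The Poincar\'e inequality holds on $B(x,r)$, with constant $Cr^2$ and the energy taken over $B(x,Cr)$. For some $\alpha\in(0,1)$,
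\begin{equation}\label{eq:Hol}
|T_sf(x)-T_sf(x')|\le C(|x-x'|/\sqrt s)^\alpha\|f\|_\infty.
\end{equation}
Finally, the reflected diffusion $Y$ with transition density $p$ starts from every $x\in\oO$ and satisfies
\begin{equation}\label{eq:exitY}
\PP_x\Big(\sup_{a\le s}|Y_a-x|\ge r\Big)\le Ce^{-cr^2/s}.
\end{equation}
Below, the value of $\alpha$ may be decreased without mention.

\begin{proposition}[\cite{GS} for unbounded $\Omega$, \cite{LS} for bounded $\Omega$]\label{P:D}
Let $x,y\in\Omega$ and $s>0$, with $s\le1$ if $\Omega$ is bounded. Then
\begin{equation}\label{eq:D}
cs^{-N/2}e^{-C|x-y|^2/s}\le\frac{h_{\sqrt s}(x)h_{\sqrt s}(y)}{h(x)h(y)}\,p_D(x,y,s)\le Cs^{-N/2}e^{-c|x-y|^2/s}.
\end{equation}
Moreover, there is $\beta>0$ such that
\begin{equation}\label{eq:dbl}
h_r(x)\le h_R(x)\le C(R/r)^\beta h_r(x),\qquad x\in\oO,\ \ 0<r\le R.
\end{equation}
\end{proposition}
In those papers \eqref{eq:D} is written with $h(x_r)$ in place of $h_r(x)$, where $x_r$ is a point with $|x-x_r|\le r$ and $\delta(x_r)\ge cr$. Integrating the lower bound in $y$ gives $h(x)\le Ch(x_r)$. The interior Harnack inequality then yields $h(x_r)\asymp h_r(x)$ and \eqref{eq:dbl}. We often use that $h_r(x)\asymp h_r(y)$ if $|x-y|\le Cr$, and that $h_r(x)\asymp h(x)$ if $\delta(x)\ge cr$.

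We also note that for every $s>0$ there is $s^*\in(0,Cs]$ such that
\begin{equation}\label{eq:Dtime}
p_D(x,y,a)\le Cp_D(x,y,s^*)\quad\mbox{for}\quad x,y\in\Omega,\ a\in[s,2s].
\end{equation}
Indeed, by \eqref{eq:D} and \eqref{eq:dbl} we can take $s^*=Ms$ with a large constant $M$, unless $\Omega$ is bounded and $Ms>1$. In that case we take $s^*=1$. Since $h$ is an eigenfunction, the semigroup property gives $p_D(x,y,a)\le Ch(x)h(y)\le Cp_D(x,y,1)$ for $a\ge1/M$.

\subsection{The fundamental solution}
By \eqref{eq:vol} and \eqref{eq:N}, $\int p(x,\xi,s)\,\dee\sigma(\xi)\le C(s^{\gamma/2-1}+1)$. This has two consequences. First, by \cite[Theorem~3.1]{SV},
\begin{equation}\label{eq:trace}
\|f\|_{L^2(\sigma)}^2\le Cr^\gamma\big(\E(f)+r^{-2}\|f\|^2_{L^2(\Omega)}\big),\qquad f\in H^1(\Omega),\ \ 0<r\le1.
\end{equation}
Hence $(\E,H^1(\Omega))$ is a Dirichlet form on $L^2(m)$, and $\G(t)$ is its semigroup. Second, by \cite[Section~5.1]{FOT}, $Y$ has a boundary local time $\Lambda$, that is, a positive continuous additive functional in the strict sense with Revuz measure $\sigma$. The functional $\Theta_s:=\epsilon s+\Lambda_s$ satisfies
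\begin{equation}\label{eq:clock}
\EE_x\Theta_s=\int_0^s\!\!\int p(x,w,a)\,\dee m(w)\,\dee a\le C(s^{\gamma/2}+s),\qquad x\in\oO.
\end{equation}

Let $X_t:=Y_{\Theta^{-1}(t)}$. This is a conservative diffusion on $\oO$, associated with $\G(t)$ (see \cite[Theorem~6.2.1]{FOT}). We set
$$
\tau(x,r):=\inf\{t\ge0:X_t\notin B(x,r)\},\qquad\zeta:=\inf\{t\ge0:X_t\in\pO\}.
$$
Since $\Theta_s\ge\epsilon s$, \eqref{eq:exitY} gives
\begin{equation}\label{eq:exitX}
\PP_x(\tau(x,r)\le t)\le Ce^{-c\epsilon r^2/t}.
\end{equation}
Up to time $\zeta$ we have $X_t=Y_{t/\epsilon}$. Thus $G_D$ is the density, with respect to $m$, of $X$ killed at time $\zeta$.

Put $b(t):=t^{-d/\gamma}+V(\sqrt t)^{-1}$. As $d/\gamma\ge N/2$, we have $b(t)\asymp\ell^{-d}=t^{-1}\ell^{2-N}$ for $t\le1$ and $b(t)\asymp V(\sqrt t)^{-1}$ for $t\ge1$.

\begin{lemma}\label{L:basic}
The semigroup $\G(t)$ has a continuous symmetric kernel $G$ on $\oO\times\oO\times(0,\infty)$, which is the transition density of $X$ with respect to $m$. For $x,x',y\in\oO$ and $r,t>0$,
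\begin{gather}
0\le G(x,y,t)\le Cb(t)e^{-c\epsilon|x-y|^2/t},\qquad|\partial_tG(x,y,t)|\le Ct^{-1}b(t),\label{eq:rough}\\
|G(x,y,t)-G(x',y,t)|\le Cb(t)\left\{\left(\frac{|x-x'|}{r}\right)^\alpha+\frac{r^\gamma+r^2}{t}\right\}.\label{eq:cont}
\end{gather}
\end{lemma}
{\bf Proof.}
\underline{Step 1.} We show that
\begin{equation}\label{eq:Nash}
\|f\|^2_{L^2(m)}\le C_1t\,\E(f)+C_1b(t)\|f\|^2_{L^1(m)},\qquad t>0.
\end{equation}
Let $B=B(\xi,r)$ with $\xi\in\pO$ and $r\le1$, and let $\bar f$ be the Lebesgue mean of $f$ over $B(\xi,2r)$. Apply \eqref{eq:trace} to the product of $f-\bar f$ with a cutoff function, and use the Poincar\'e inequality. This gives $\int_B|f-\bar f|^2\dee\sigma\le Cr^\gamma\int_{B(\xi,Cr)}|\nabla f|^2\dee x$. The same bound then holds with the $\sigma$-mean over $B$ in place of $\bar f$. Summing over a cover of $\pO$ with bounded overlap, we obtain
\begin{equation}\label{eq:Nb}
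\|f\|^2_{L^2(\sigma)}\le Cr^\gamma\E(f)+Cr^{-d}\|f\|^2_{L^1(\sigma)}.
\end{equation}
The spectral theorem and \eqref{eq:N} give
\begin{equation}\label{eq:Ni}
\|f\|^2_{L^2(\Omega)}\le s\,\E(f)+CV(\sqrt s)^{-1}\|f\|^2_{L^1(\Omega)},\qquad s>0.
\end{equation}
If $\Omega$ is bounded, the Poincar\'e inequality and \eqref{eq:trace} also give
\begin{equation}\label{eq:Fr}
\|f\|^2_{L^2(\Omega)}\le C\E(f)+C\|f\|^2_{L^2(\sigma)}.
\end{equation}
For $t\le\epsilon$, \eqref{eq:Nash} follows from \eqref{eq:Nb} with $r=\ell$ and \eqref{eq:Ni} with $s=t/\epsilon$, because $\epsilon^{N/2-1}\le1$. For $t>\epsilon$ and bounded $\Omega$, it follows from \eqref{eq:Nb} with $r=\min\{\ell,1\}$ and \eqref{eq:Fr}. For $t>\epsilon=1$ and unbounded $\Omega$, it follows from \eqref{eq:trace} with $r=1$ and \eqref{eq:Ni} with $s=t$.
\vspace{3pt}
\newline
\underline{Step 2.} We follow Nash~\cite{N}. Let $f\in L^1(m)\cap L^2(m)$ with $\|f\|_{L^1(m)}=1$, and set $u:=\G(t)f$ and $I(t):=\|u\|^2_{L^2(m)}$. Since $I'=-2\E(u)$, \eqref{eq:Nash} implies
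$$
I(t)\le C_1b(\theta t)+e^{-1/(C_1\theta)}I(t/2),\qquad\theta>0.
$$
Fixing $\theta$ small and iterating, we get $I(t)\le Cb(t)$. By duality and the spectral theorem, $|u|\le Cb(t)$ and $|\partial_tu|\le Cb(t)/t$.

Testing the equation with $T_a\psi$ for $\psi\in C_c(\oO)$ and integrating over $a\in(0,s)$, we find
$$
u=T_su-\int_0^s\!\!\int p(\cdot,w,a)\,\partial_tu(w)\,\dee m(w)\,\dee a.
$$
By \eqref{eq:Hol} and \eqref{eq:clock} with $s=r^2$, the function $u$ satisfies the bound in \eqref{eq:cont}. All these bounds are uniform in $f$. Hence $\G(t)$ has a continuous symmetric kernel $G$ with $0\le G\le Cb(t)$, $|\partial_tG|\le Cb(t)/t$ and \eqref{eq:cont}.
\vspace{3pt}
\newline
\underline{Step 3.} Let $f\in C_c(\oO)$, $\lambda>0$ and $U(x):=\EE_x\int_0^\infty e^{-\lambda t}f(X_t)\,\dee t$. The Markov property of $Y$ gives $|U-T_sU|\le2\|f\|_\infty\sup_x\EE_x\Theta_s$, so $U$ is continuous. It therefore equals $\int_0^\infty e^{-\lambda t}\G(t)f\,\dee t$ at every point. By uniqueness of the Laplace transform, $G$ is the transition density of $X$ from every starting point. Finally, the semigroup property gives
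$$
G(x,y,t)\le Cb(t)\sup_z\PP_z\big(|X_{t/2}-z|\ge|x-y|/2\big),
$$
and \eqref{eq:exitX} completes the proof of \eqref{eq:rough}.
$\Box$
\medskip

In particular, $H(x,y,t)\,\dee m(y)=\PP_x(X_t\in\dee y,\ \zeta\le t)$ and $H\ge0$. Moreover $G(X_s,y,t-s)$ is a bounded continuous martingale for $s\le a<t$. Hence
\begin{equation}\label{eq:mart}
G(x,y,t)=\EE_x[G(X_T,y,t-T)]\quad\mbox{for every stopping time }T\le a<t.
\end{equation}

\begin{lemma}\label{L:decay}
For $\xi\in\pO$, $0<t\le1$ and $0<\rho\le1$,
$$
e^{-1}\PP_\xi(\tau(\xi,\rho)\le t)\le\EE_\xi\big[e^{-\tau(\xi,\rho)/t}\big]\le C(\ell/\rho)^\alpha.
$$
\end{lemma}
{\bf Proof.}
Let $\ell\le r\le1$ and $|x-\xi|\le r$. By \eqref{eq:N} and (A2), $\EE_x\Lambda_{r^2}\ge cr^\gamma$. By the Markov property and \eqref{eq:clock}, $\EE_x\Lambda_{r^2}^2\le2(\sup_z\EE_z\Lambda_{r^2})^2\le Cr^{2\gamma}$. The Paley--Zygmund inequality then gives $\PP_x(\Lambda_{r^2}\ge c_1r^\gamma)\ge2c_1$ for some $c_1>0$.

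By \eqref{eq:exitY} there is $M>1$ such that $Y$ leaves $B(\xi,Mr)$ by time $r^2$ with probability at most $c_1$. Since $r^\gamma\ge t$, we get $\PP_x(\tau(\xi,Mr)\ge c_1t)\ge c_1$. Thus $\EE_x[e^{-\tau(\xi,Mr)/t}]\le1-c$. We apply this with $r=M^j\ell$ for all $j\ge0$ with $M^{j+1}\ell\le\rho$, and use the strong Markov property.
$\Box$

\begin{lemma}\label{L:near}
There exists $\kappa\in(0,1)$ such that
$$
G(x,y,s)\ge\kappa b(t)\quad\mbox{for}\quad s\in[t/2,t],\ \ |x-y|\le\kappa\ell_t,
$$
provided that $x\in\pO$ or $t\ge1/4$.
\end{lemma}
{\bf Proof.}
We find a set $B$ with $\PP_x(X_{s/2}\in B)\ge1/2$ and $m(B)\le C/b(t)$. Let $M$ be large and then $t_0\le1/4$ small. If $x\in\pO$ and $t\le t_0$, take $B=B(x,M\ell)$ and use Lemma~\ref{L:decay}. If $t\ge t_0$, take $B=\oO$ for bounded $\Omega$, and take $B=B(x,M\sqrt t)$ for unbounded $\Omega$, using \eqref{eq:exitX}. By the Cauchy--Schwarz inequality,
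$$
G(x,x,s)=\int G(x,z,s/2)^2\,\dee m(z)\ge\frac1{4m(B)}\ge cb(t).
$$
Now apply \eqref{eq:cont} with $r=\theta\ell$, for which $r^\gamma+r^2\le2\theta^\gamma t$. Choose first $\theta$ and then $\kappa$ small.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems~\ref{T:main} and \ref{T:half}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Laplace transform of $G$}
In this subsection $0<t\le1$, so that $\ell^\gamma=t$. Set
$$
g_t(x,y):=\int_0^\infty e^{-s/t}G(x,y,s)\,\dee s.
$$
This function is symmetric and increasing in $t$, it is continuous for $x\ne y$ by \eqref{eq:rough}, and $\int g_t(x,y)\,\dee m(x)=t$. Since $g_t(\cdot,y)$ is $1/t$-excessive, every stopping time $T$ satisfies
\begin{equation}\label{eq:exc}
\EE_x\big[e^{-T/t}g_t(X_T,y)\big]\le g_t(x,y).
\end{equation}
Equality holds if $T=\tau(x,\rho)$ and $|x-y|>\rho$, by the strong Markov property and continuity in $y$.

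Consider the semigroup $Q_sf(x):=\EE_x[e^{-\Theta_s/t}f(Y_s)]$. Undoing the time change, we have
\begin{equation}\label{eq:Q}
\int_\Omega g_t(x,y)f(y)\,\dee y=\int_0^\infty Q_sf(x)\,\dee s,\qquad Q_s(x,\dee y)\le e^{-\epsilon s/t}p(x,y,s)\,\dee y.
\end{equation}

\begin{lemma}\label{L:Harnack}
For every $M\ge1$ there exists $C_M>0$ such that
\begin{itemize}
\item[{\rm (1)}] $g_t(x,y)\le C_Mg_t(x',y)$ if $|x-x'|\le M\ell$, $|x-y|\ge\ell/M$ and $x'\ne y$;
\item[{\rm (2)}] $g_t(x,y)\le C_Mr^{2-N}$ if $\ell\le r\le1$, $\delta(x)\le r$ and $|x-y|\ge r/M$.
\end{itemize}
\end{lemma}
{\bf Proof.}
For $f\ge0$ and $s\le1$,
$$
T_sf(x)-Q_sf(x)\le\frac1t\EE_x[\Theta_sf(Y_s)]=\frac1t\int_0^s\!\!\int p(x,w,a)T_{s-a}f(w)\,\dee m(w)\,\dee a.
$$
Split the integral at $a=s/2$. By \eqref{eq:N} and \eqref{eq:clock}, the right-hand side is at most $C(s/\ell^2)^{\gamma/2}s^{-N/2}\|f\|_{L^1(\Omega)}$. Hence there is $\theta>0$ such that $Q_s(x,\dee y)\ge cs^{-N/2}\dee y$ on $B(x,\sqrt s)$ for $s\le\theta\ell^2$.

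Let $M_1\ge1$ and $s\le2M_1\ell^2$. We apply \eqref{eq:chain} with $n=\lceil C|x-y|^2/s+2M_1/\theta\rceil$ and $r=\sqrt{s/n}$ to get
$$
Q_s(x,\dee y)\ge c(M_1)s^{-N/2}e^{-C_0|x-y|^2/s}\,\dee y,
$$
where $C_0$ does not depend on $M_1$. On the other hand, let $s\le\ell^2$, and suppose that $s=\ell^2$ or $|x-y|\ge\ell/(2M)$. Then \eqref{eq:N} gives
$$
p(x,y,s)\le C_M\ell^{-N}e^{-c_0|x-y|^2/\ell^2}.
$$
Choose $M_1\ge2C_0/c_0$ and put $s_1:=M_1\ell^2$. The last two displays show that
$$
Q_s(x,\dee y)\le C_MQ_{s+s_1}(x',\dee y)
$$
holds on $\{|x-y|\ge\ell/(2M)\}$ for $s\le\ell^2$, and on all of $\oO$ for $s=\ell^2$. By the semigroup property it also holds for $s\ge\ell^2$. Integrating in $s$ and using \eqref{eq:Q} and continuity, we obtain assertion~(1).

For assertion~(2), put $t':=r^\gamma\in[t,1]$ and take $\xi\in\pO$ with $|x-\xi|\le r$. We apply assertion~(1) to $g_{t'}$ and integrate over $x'\in\pO\cap B(\xi,r)$. This gives
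$$
r^dg_t(x,y)\le r^dg_{t'}(x,y)\le C_M\int g_{t'}(x',y)\,\dee\sigma(x')\le C_Mr^\gamma.\qquad\Box
$$

The next lemma is a variant of the box argument of Bass and Burdzy~\cite{BB}.
\begin{lemma}\label{L:box}
For $z\in\Omega$ and $0<r\le1$, we have $\PP_z(\tau(z,r)\le\zeta)\le Ch(z)/h_r(z)$.
\end{lemma}
{\bf Proof.}
The event is unchanged by the time change, so we work with $Y$ and its hitting time $\zeta'$ of $\pO$. Put $s_k:=4^{-k}r^2$ for $k\ge0$. Integrating \eqref{eq:D} and using \eqref{eq:dbl}, we have
$$
\PP_z(\zeta'>s_k)\le C2^{k\beta}h(z)/h_r(z).
$$
Suppose that $Y$ leaves $B(z,r)$ by time $\zeta'$ and that $\zeta'\le s_0$. Since $\sum_{k\ge0}2^{-k/2}r/4<r$, there is $k\ge0$ such that
$$
\zeta'>s_{k+1}\quad\mbox{and}\quad\sup_{s_{k+1}\le s\le s_k}|Y_s-Y_{s_{k+1}}|\ge2^{-k/2}r/4.
$$
By the Markov property and \eqref{eq:exitY}, this event has probability at most $C2^{k\beta}e^{-c2^k}h(z)/h_r(z)$. We sum over $k$ and add $\PP_z(\zeta'>s_0)$.
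$\Box$
\medskip

We now improve the unspecified exponent in Lemma~\ref{L:decay} to a rate given by $h$.
\begin{lemma}\label{L:key}
For $x\in\oO$ and $\ell\le\rho\le1$,
$$
\EE_x\big[e^{-\tau(x,\rho)/t}\big]\le C\frac{h_\ell(x)}{h_\rho(x)}.
$$
\end{lemma}
{\bf Proof.}
Set $v(z):=\EE_z[e^{-\tau(x,\rho)/t}]$. For $j\ge0$ put
$$
r_j:=2^{-j}\rho,\qquad\tau_j:=\tau(x,r_j),\qquad a_j:=\frac1{h_{r_j}(x)}\sup_{B(x,r_j)}v.
$$
Let $i\ge1$ and $\eta\in\pO\cap B(x,r_i)$. The closure of $B(\eta,r_i)$ lies in $B(x,r_{i-1})$. By the strong Markov property and Lemma~\ref{L:decay},
\begin{equation}\label{eq:k1}
v(\eta)\le C(\ell/r_i)^\alpha h_{r_{i-1}}(x)\,a_{i-1}.
\end{equation}
Next, for $1\le i\le j$ and $z\in B(x,r_j)$,
\begin{equation}\label{eq:k2}
\PP_z(\tau_i\le\zeta)\le Ch_{r_j}(x)/h_{r_i}(x).
\end{equation}
This is trivial by \eqref{eq:dbl} if $i\ge j-1$, and the left-hand side vanishes if $z\in\pO$. In the remaining case it follows from Lemma~\ref{L:box}, since $B(x,r_i/4)\subset B(z,r_i/2)\subset B(x,r_i)$.

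Start $X$ at $z\in B(x,r_j)$. Either $\tau_1\le\zeta$, or $\tau_{i+1}\le\zeta<\tau_i$ for some $1\le i<j$, or $\zeta<\tau_j$. In the first case we bound $e^{-\tau_0/t}$ by $1$. In the other cases we use the strong Markov property at $\zeta$ and \eqref{eq:k1}, taking $i=j$ in the last case. By \eqref{eq:k2} and \eqref{eq:dbl} we obtain
$$
a_j\le\frac{C}{h_\rho(x)}+C\sum_{i=1}^j\left(\frac\ell{r_i}\right)^\alpha a_{i-1}\quad(j\ge1),\qquad a_0\le\frac1{h_\rho(x)}.
$$
Choose $j$ with $\ell\le r_j<2\ell$. Then $\sum_{i=1}^j(\ell/r_i)^\alpha\le C$, and the discrete Gronwall inequality gives $a_j\le C/h_\rho(x)$. Since $v(x)\le a_jh_{2\ell}(x)$, the lemma follows.
$\Box$

\begin{lemma}\label{L:time}
For $x,y\in\oO$ and $0<t'\le t\le1$,
$$
G(x,y,t)\le\frac C{t'}e^{t/t'}g_{t'}(x,y).
$$
\end{lemma}
{\bf Proof.}
Since $G(x,y,t)=\EE_x[G(X_{t-t'},y,t')]$, by \eqref{eq:exc} it suffices to treat $t'=t$. Fix $y$ and $\mu>0$, and set
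$$
u(z,s):=G(z,y,s),\qquad\Phi(z):=\mu+t^{-1}g_t(z,y),\qquad
M(s):=\sup_{z\in\oO,\ s\le s'\le t}\frac{u(z,s')}{\Phi(z)}
$$
for $s\in[t/2,t]$. By \eqref{eq:rough}, $M(t/2)<\infty$. We also have
\begin{equation}\label{eq:avg}
\int_0^tu(z,s)\,\dee s\le et\,\Phi(z).
\end{equation}
The constants below do not depend on $\mu$. Let $0<\theta\le1/16$, and put $J:=[\theta t,2\theta t]$ and $n:=1+d/\gamma$.
\vspace{3pt}
\newline
\underline{Step 1.} We show that, for $\xi\in\pO$ and $t/2+2\theta t\le s\le t$,
\begin{equation}\label{eq:t1}
u(\xi,s)\le C\big\{\theta^{-n}+\theta^{\alpha/\gamma}M(s-2\theta t)\big\}\Phi(\xi).
\end{equation}
If $|\xi-y|\le\kappa\ell$, then Lemma~\ref{L:near} and \eqref{eq:rough} give $\Phi(\xi)\ge cb(t)\ge cu(\xi,s)$.

Otherwise put $r:=\kappa\ell/2$ and $\tau:=\tau(\xi,r)$. By Lemma~\ref{L:Harnack}-(1), $\Phi(z)\le C\Phi(\xi)$ for $|z-\xi|\le r$. For $a\in J$ we apply \eqref{eq:mart} with $T=\min\{\tau,a\}$ to get
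$$
u(\xi,s)\le Cb(\theta t)\int_{B(\xi,r)}u(z,s-a)\,\dee m(z)+CM(s-2\theta t)\Phi(\xi)\,\PP_\xi(\tau\le2\theta t).
$$
The last probability is at most $C\theta^{\alpha/\gamma}$ by Lemma~\ref{L:decay}. We average over $a\in J$. By \eqref{eq:avg} and \eqref{eq:vol}, the first term is then at most $Cb(\theta t)\theta^{-1}\ell^d\Phi(\xi)\le C\theta^{-n}\Phi(\xi)$. This proves \eqref{eq:t1}.
\vspace{3pt}
\newline
\underline{Step 2.} Let $z\in\Omega$ and $t/2+4\theta t\le s\le t$. For $a\in J$, \eqref{eq:mart} with $T=\min\{\zeta,a\}$ gives
$$
u(z,s)=\int_\Omega p_D(z,w,a/\epsilon)u(w,s-a)\,\dee w+\EE_z[u(X_\zeta,s-\zeta);\ \zeta\le a].
$$
By \eqref{eq:Dtime} there is $s^*\le Ct/\epsilon$ such that $p_D(z,w,a/\epsilon)\le Cp_D(z,w,s^*)$ for all $a\in J$. By \eqref{eq:avg} and \eqref{eq:exc}, the average over $a\in J$ of the first term is at most
$$
\frac C\theta\int_\Omega p_D(z,w,s^*)\Phi(w)\,\dee w\le\frac C\theta\EE_z[\Phi(X_{\epsilon s^*})]\le\frac C\theta\Phi(z).
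$$
In the second term we use \eqref{eq:t1} and the bound $\EE_z[\Phi(X_\zeta);\zeta\le t]\le e\Phi(z)$, which follows from \eqref{eq:exc}. Together with Step~1, this yields
\begin{equation}\label{eq:t2}
M(s)\le C_2\theta^{-n}+C_2\theta^{\alpha/\gamma}M(s-4\theta t).
\end{equation}
\underline{Step 3.} Put $\theta_k:=2^{-k-4}$ for $k\ge0$, so that $\sum_k4\theta_k=1/2$. We iterate \eqref{eq:t2} with $\theta=\theta_0,\theta_1,\dots$, starting from $s=t$. The products $\Pi_k:=\prod_{j<k}(C_2\theta_j^{\alpha/\gamma})$ decay faster than any geometric sequence, and $M(t/2)<\infty$. Therefore
$$
M(t)\le C_2\sum_{k=0}^\infty\theta_k^{-n}\Pi_k\le C.
$$
Letting $\mu\to+0$ completes the proof.
$\Box$

\subsection{Proof of Theorem~\ref{T:main}}
{\bf Proof of Theorem~\ref{T:main}-(1).}
Let $0<t\le1$, $x\in\oO$ and $\xi\in\pO$. Set
$$
D:=|x-\xi|,\qquad L:=\min\{1,\sqrt{t/\epsilon}\},\qquad R_*:=\min\{D+\ell,L\}\ge\ell.
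$$
By (A4), $L=\sqrt{t/\epsilon}$ unless $\Omega$ is bounded. Hence $1+D^2/L^2\asymp1+\epsilon D^2/t$. Let $P_*$ be defined as $P(x,\xi,t)$ in \eqref{eq:P}, with $R_*$ in place of $R$. By \eqref{eq:dbl},
$$
P\le P_*\le C(1+\epsilon D^2/t)^CP.
$$
It therefore suffices to prove the two bounds with $P_*$ in place of $P$.
\vspace{3pt}
\newline
\underline{Step 1.} We prove the upper bound. If $D\le4\ell$, then $P_*\asymp\ell^{-d}$ and the bound follows from \eqref{eq:rough}. Let $D>4\ell$ and put $\rho:=\min\{D/4,L\}$, so that $\rho\ge\ell$ and $\rho\asymp R_*$. We apply Lemma~\ref{L:time}, then the case of equality in \eqref{eq:exc} in each of the two variables, and then Lemma~\ref{L:key}. For any $t'\le t$ this gives
\begin{equation}\label{eq:up}
G(x,\xi,t)\le C\frac{h_\ell(x)h_\ell(\xi)}{h_\rho(x)h_\rho(\xi)}\,\frac{e^{t/t'}}{t'}\sup_{|z-x|=|w-\xi|=\rho}g_{t'}(w,z).
\end{equation}
Here $|z-w|\ge D/2\ge2\rho$ and $\delta(w)\le\rho$.

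Let $M_0:=4$ if $\Omega$ is unbounded, and $M_0:=4+\diam\Omega$ otherwise. If $D\le M_0L$, then $\epsilon D^2/t\le M_0^2$. We take $t'=t$, and Lemma~\ref{L:Harnack}-(2) bounds the supremum by $C\rho^{2-N}$, as required.

If $D>M_0L$, then $\rho=L=\sqrt{t/\epsilon}$. By \eqref{eq:Q} and \eqref{eq:N},
$$
g_{t'}(w,z)\le CL^{-N}\int_0^\infty e^{-\epsilon s/t'}e^{-cD^2/s}\,\dee s\le C\frac{t'}{\epsilon}L^{-N}\exp\big(-c_1D\sqrt{\epsilon/t'}\big).
$$
Define $t'$ by $1/t'=1/t+c_1^2\epsilon D^2/(4t^2)$. Since $\epsilon^{-1}=L^2/t$, we obtain
$$
\frac{e^{t/t'}}{t'}g_{t'}(w,z)\le\frac{C}{tL^{N-2}}\exp\left(-\frac{c_1^2\epsilon D^2}{4t}\right).
$$
Inserting this into \eqref{eq:up} gives the upper bound.
\vspace{3pt}
\newline
\underline{Step 2.} We prove the lower bound. Put $r:=\kappa\ell$. If $D\le r$, the bound follows from Lemma~\ref{L:near}, because $P_*\le\ell^{-d}$. Let $D>r$ and $T:=\inf\{s:|X_s-\xi|\le r\}$. By \eqref{eq:mart} and Lemma~\ref{L:near},
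\begin{equation}\label{eq:l1}
G(x,\xi,t)\ge c\ell^{-d}\,\PP_x(T\le t/2).
\end{equation}
Let $B_1$ be an interior ball of $B(\xi,r/2)$, and set
$$
I:=\frac1\epsilon\EE_x\int_0^{t/2}1_{B_1}(X_s)\,\dee s=\EE_x\int_0^\infty1_{B_1}(Y_s)1_{\{\Theta_s\le t/2\}}\,\dee s.
$$
The strong Markov property at $T$ and Lemma~\ref{L:Harnack}-(2) give
\begin{equation}\label{eq:l2}
I\le e\,\PP_x(T\le t/2)\sup_{|z-\xi|=r}\int_{B_1}g_t(z,w)\,\dee w\le C|B_1|\ell^{2-N}\PP_x(T\le t/2).
\end{equation}

To bound $I$ from below, let $s_0:=\theta\ell^2$ with $\theta\in(0,1)$, and let $B_2$ be an interior ball of $B(x,\sqrt{s_0})$. By \eqref{eq:N}, $\PP_x(Y_{s_0}\in B_2)\ge2c_2$ with $c_2$ independent of $\theta$. By \eqref{eq:clock}, $\PP_x(\Theta_{s_0}>t/4)\le C\theta^{\gamma/2}$. We fix $\theta$ so that this is at most $c_2$. Suppose that $\Theta_{s_0}\le t/4$ and that $Y$ stays in $\Omega$ during $[s_0,s_0+s]$, where $s\le R_*^2/4$. Then $\Theta_{s_0+s}\le t/4+\epsilon L^2/4\le t/2$. Hence, by the Markov property and \eqref{eq:D},
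\begin{equation}\label{eq:l3}
\begin{split}
I&\ge c_2\inf_{z\in B_2}\int_{R_*^2/8}^{R_*^2/4}\!\int_{B_1}p_D(z,w,s)\,\dee w\,\dee s\\
&\ge c|B_1|R_*^{2-N}\frac{h_\ell(x)h_\ell(\xi)}{h_{R_*}(x)h_{R_*}(\xi)}e^{-C\epsilon D^2/t}.
\end{split}
\end{equation}
Here we used $h(z)\asymp h_\ell(x)$, $h(w)\asymp h_\ell(\xi)$ and $|z-w|^2/R_*^2\le C(1+D^2/L^2)$. Since $\ell^{-d}\ell^{N-2}=1/t$, the lower bound follows from \eqref{eq:l1}--\eqref{eq:l3}.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T:main}-(2).}
Both $G$ and $G_D$ have the semigroup property, so
\begin{equation}\label{eq:Hsplit}
H(x,y,t)=\int\big\{G(x,z,t/2)G(z,y,t/2)-G_D(x,z,t/2)G_D(z,y,t/2)\big\}\,\dee m(z).
\end{equation}
The integrand is nonnegative, and $G_D$ vanishes for $z\in\pO$. We keep only the integral over $\pO$. The lower bound then follows from assertion~(1) and \eqref{eq:dbl}.

For the upper bound we split the paths at their first visit to $\pO$, as in \cite{GrS}. By \eqref{eq:Hsplit}, $H(x,y,t)\le J(x,y)+J(y,x)$, where
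$$
J(x,y):=\int H(x,z,t/2)G(z,y,t/2)\,\dee m(z)=\EE_x[G(X_\zeta,y,t-\zeta);\ \zeta\le t/2].
$$
Let $\xi\in\pO$ and $s\in[t/2,t]$. By assertion~(1) and \eqref{eq:dbl}, $G(\xi,y,s)\le CK_c(y,\eta,t)$ for all $\eta\in\pO\cap B(\xi,\kappa\ell)$, after decreasing $c$. By Lemma~\ref{L:near}, $\int_{B(\xi,\kappa\ell)}G(\xi,\eta,s)\,\dee\sigma(\eta)\ge c$. Hence
$$
G(\xi,y,s)\le C\int_{\pO}G(\xi,\eta,s)K_c(y,\eta,t)\,\dee\sigma(\eta).
$$
We insert this into $J$ with $\xi=X_\zeta$ and $s=t-\zeta$. By \eqref{eq:mart},
$$
J(x,y)\le C\int_{\pO}G(x,\eta,t)K_c(y,\eta,t)\,\dee\sigma(\eta).
$$
One more application of assertion~(1) completes the proof.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T:main}-(3).}
Let $\Omega$ be bounded. Then the claim is that $G\asymp1$ for $t\ge1$. The upper bound is in \eqref{eq:rough}. Assertion~(2) gives $G(\cdot,\cdot,1)\ge c$, and $\inf G(\cdot,\cdot,t)$ is nondecreasing in $t$ because $X$ is conservative.

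Let $\Omega$ be unbounded, so that $\epsilon=1$. The upper bound is again in \eqref{eq:rough}. Put $D:=|x-y|$. By Lemma~\ref{L:near}, there is $\kappa'>0$ such that $G(z,w,s)\ge cs^{-N/2}$ for $s\ge1/4$ and $|z-w|\le\kappa'\sqrt s$. Let $M:=(c_*\kappa')^{-2}$.

If $MD^2\le t^2$, take $n:=1+\lfloor MD^2/t\rfloor\le2t$. Then \eqref{eq:chain} with $r=\kappa'\sqrt{t/n}$ gives $G(x,y,t)\ge c^nt^{-N/2}$, which is the desired bound.

Suppose that $MD^2>t^2$. Let $s\in[1,2]$ and $z,w\in\oO$, and let $B_1$, $B_2$ be interior balls of $B(z,\kappa'/2)$, $B(w,\kappa'/2)$. By \eqref{eq:D},
$$
G(z,w,s)\ge\int_{B_1}\!\int_{B_2}G(z,z',\tfrac14)\,p_D(z',w',s-\tfrac12)\,G(w',w,\tfrac14)\,\dee w'\,\dee z'\ge ce^{-C|z-w|^2}.
$$
We apply \eqref{eq:chain} with $n=\lfloor t\rfloor$ and $r=1+D/(c_*n)$. This gives $G(x,y,t)\ge e^{-Cnr^2}\ge e^{-CD^2/t}$, since $n\le t\le MD^2/t$. Theorem~\ref{T:main} is proved.
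$\Box$

\subsection{Proof of Theorem~\ref{T:half} and Corollary~\ref{C:explicit}}
{\bf Proof of Theorem~\ref{T:half}.}
The substitution $\tau=tv/(1+v)$ in \eqref{eq:half} gives
$$
\frac{H(x,y,t)}{\Gamma_N(x-y^*,t)}=\int_0^\infty\big(s+(s+t)v\big)(1+v)^{\frac N2-2}e^{-\psi(v)}\,\dee v,
$$
where
$$
\psi(v):=\left(\frac{|x-y^*|^2}{4t}+\frac s2\right)v+\frac{tv^2}{4(1+v)}.
$$
Note that $\frac12\min\{v,v^2\}\le v^2/(1+v)\le\min\{v,v^2\}$ and $t\min\{v,v^2\}\ge\min\{t,\sqrt t\}\,v-1$. It follows that
$$
\psi(v)\ge\frac{qv-1}8\quad\mbox{for }v>0,\qquad\psi(v)\le2\quad\mbox{for }0<v\le\frac1q.
$$
If $q\ge1$, these inequalities show that the integral is comparable to $sq^{-1}+(s+t)q^{-2}$, and hence to $sq^{-1}+tq^{-2}$. If $q\le1$, the integral is at most
$$
C(s+t)\int_0^\infty(1+v)^{\frac N2-1}e^{-qv/8}\,\dee v\le C(s+t)q^{-N/2},
$$
and the interval $1/(2q)\le v\le1/q$ contributes at least $c(s+t)q^{-N/2}$.
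$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Corollary~\ref{C:explicit}.}
In both cases $\pO$ is compact, $d=N-1$ and $\ell=t$. By (A4), any power of $1+\varrho$ can be absorbed in \eqref{eq:cor} by changing the constants.
\vspace{3pt}
\newline
\underline{Step 1.} We show that, for $\xi\in\pO$ and $0<r\le\rho\le2+\diam\pO$,
\begin{equation}\label{eq:RH}
\int_{B(\xi,\rho)}h_r(\eta)^2\,\dee\sigma(\eta)\asymp r^2\rho^{N-3}h_\rho(\xi)^2.
\end{equation}
In case~(2), $h\asymp\delta$ near $\pO$, by the boundary gradient estimate \cite[Section~8.11]{GT} and the Hopf lemma \cite{AN}. So \eqref{eq:RH} is clear.

In case~(1), let $k$ be the density of harmonic measure with a fixed pole. By \eqref{eq:D}, $h$ is comparable near $\pO$ to the Green function with that pole. Dahlberg's estimates (see \cite{Da,Ke}) then say that $h_r(\eta)/r$ is comparable to the $\sigma$-mean of $k$ over $B(\eta,r)$, and that the mean of $k^2$ over a surface ball is at most $C$ times the square of the mean of $k$. By Jensen's inequality, the left-hand side of \eqref{eq:RH} is at most $Cr^2\int_{B(\xi,2\rho)}k^2\,\dee\sigma$, which gives the upper bound. By the Cauchy--Schwarz inequality and Fubini's theorem, it is at least $cr^2\rho^{1-N}(\int_{B(\xi,\rho/2)}k\,\dee\sigma)^2$ when $r\le\rho/2$, which gives the lower bound. For $r\ge\rho/2$, \eqref{eq:RH} follows from \eqref{eq:dbl}.
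\vspace{3pt}
\newline
\underline{Step 2.} We deduce \eqref{eq:cor} in both cases, with $\Xi$ given by \eqref{eq:Xi}. Write $R_x:=|x-\xi|+t$, $R_y:=|y-\xi|+t$ and $a:=\delta(x)+t$, and let $\xi_0\in\pO$ be a nearest point to $x$. Then $R_x\asymp a+|\xi-\xi_0|$ and
$$
P(x,\xi,t)P(y,\xi,t)\asymp\frac{h_t(x)h_t(y)}{R_y^{N-2}h_{R_y}(y)^2}W(\xi),\qquad
W(\xi):=\frac{h_t(\xi)^2}{t^2R_x^{N-2}h_{R_x}(x)^2}.
$$
If $a\le1$, then by \eqref{eq:RH} the set where $R_x\asymp2^ja$ contributes at most $C(2^ja)^{-1}$ to $\int W\dee\sigma$. If $a\ge1$, then $\int W\dee\sigma\le C$. Thus $\int W\dee\sigma\le C(1+\varrho)/a$ in all cases.

On the set $\{|\xi-x|\le|\xi-y|\}$ we have $R_y\ge\varrho/4$. Also $h_\varrho(x)\asymp h_\varrho(y)$. So this set contributes at most $C\,\Xi\,e^{-c\epsilon\varrho^2/t}$ to the upper bound in Theorem~\ref{T:main}-(2). Its complement is treated by exchanging $x$ and $y$.

For the lower bound we may assume $\delta(x)\le\delta(y)$. On $B(\xi_0,\min\{a,1\})$ we have $R_x\le2a$ and $R_y\le2\varrho$. By \eqref{eq:RH} and \eqref{eq:dbl}, the integral of $W$ over this set is at least $c(1+\varrho)^{-C}/a$. This proves \eqref{eq:cor}.

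Finally, in case~(2) the ratio $h_t(x)/h_\varrho(x)$ is comparable to $(\delta(x)+t)/\varrho$ up to powers of $1+\varrho$, and likewise for $y$. Then \eqref{eq:Xi} reduces to $(\delta(x)+\delta(y)+t)\varrho^{-N}$.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heat kernel of the Dirichlet-to-Neumann operator}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We apply Theorem~\ref{T:main} to the limit problem $\epsilon=0$ in a bounded domain. The Dirichlet-to-Neumann operator $\mathcal N$ is the self-adjoint operator in $L^2(\pO,\sigma)$ defined as follows: $\mathcal Nf=g$ if some $u\in H^1(\Omega)$ with trace $f$ satisfies $\E(u,\varphi)=\int g\varphi\,\dee\sigma$ for all $\varphi\in H^1(\Omega)$.

Ter Elst and Ouhabaz proved Poisson upper bounds for the kernel of $e^{-t\mathcal N}$, first in smooth domains \cite{EO1} and then in $C^{1,\alpha}$ domains with H\"older coefficients \cite{EO2}. In uniform domains, Kajino and Murugan~\cite{KM} and Cao and Chen~\cite{CC} obtained two-sided stable-like estimates for the boundary process whose reference measure is harmonic measure. That process is a time change of the one considered here. With the measure $\sigma$ the result takes a different form.

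\begin{theorem}\label{T:DN}
Assume {\rm (A1)--(A3)}, and let $\Omega$ be bounded. Then $e^{-t\mathcal N}$ has a continuous kernel $S$ with respect to $\sigma$, and for $\xi,\eta\in\pO$,
$$
S(\xi,\eta,t)\asymp P(\xi,\eta,t)\quad\mbox{if}\quad0<t\le1,\qquad S(\xi,\eta,t)\asymp1\quad\mbox{if}\quad t\ge1.
$$
\end{theorem}
{\bf Proof.}
Write $G_\epsilon$ for $G$. By Lemma~\ref{L:basic}, the functions $G_\epsilon$ are locally bounded and equicontinuous. So along some sequence $\epsilon\to+0$ they converge locally uniformly on $\pO\times\pO\times(0,\infty)$ to a continuous function $S$. By Theorem~\ref{T:main}-(1) and (3), $S$ satisfies the stated bounds.

It remains to identify $S$. For $f\in C(\pO)$ and $\lambda>0$, the function
$$
u_\epsilon:=\int_0^\infty e^{-\lambda t}\int_{\pO}G_\epsilon(\cdot,\eta,t)f(\eta)\,\dee\sigma(\eta)\,\dee t
$$
is the solution in $H^1(\Omega)$ of
$$
\E(u_\epsilon,\varphi)+\lambda\epsilon\int_\Omega u_\epsilon\varphi\,\dee x+\lambda\int_{\pO}u_\epsilon\varphi\,\dee\sigma=\int_{\pO}f\varphi\,\dee\sigma,\qquad\varphi\in H^1(\Omega).
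$$
By \eqref{eq:Fr} this problem is coercive uniformly in $\epsilon\in[0,1]$. Hence $u_\epsilon$ converges in $H^1(\Omega)$ to the solution for $\epsilon=0$, whose trace is $(\lambda+\mathcal N)^{-1}f$. Since $\int G_\epsilon\,\dee\sigma\le1$, dominated convergence gives
$$
(\lambda+\mathcal N)^{-1}f=\int_0^\infty e^{-\lambda t}\int_{\pO}S(\cdot,\eta,t)f(\eta)\,\dee\sigma(\eta)\,\dee t.
$$
By uniqueness of the Laplace transform, $S$ is the kernel of $e^{-t\mathcal N}$.
$\Box$

\begin{remark}
{\rm Let $\Omega$ be a bounded Lipschitz domain with surface measure $\sigma$. For $0<t\le1$ and $R=|\xi-\eta|+t$, Theorem~\ref{T:DN} reads
$$
S(\xi,\eta,t)\asymp\frac t{R^N}\cdot\frac{h_t(\xi)/t}{h_R(\xi)/R}\cdot\frac{h_t(\eta)/t}{h_R(\eta)/R}.
$$
In the setting of Corollary~\ref{C:explicit}-(2), the last two factors are comparable to $1$, and we get two-sided Poisson bounds. In Lipschitz domains both Poisson bounds can fail. Let $\Omega$ be a planar polygon and $A=I$. Let $\xi$ be a vertex with interior angle $\vartheta$, and let $\eta$ be a fixed boundary point which is not a vertex. Then $h_t(\xi)\asymp t^{\pi/\vartheta}$ and $h_t(\eta)\asymp t$, so that $S(\xi,\eta,t)\asymp t^{\pi/\vartheta}$ as $t\to+0$. Thus the upper Poisson bound fails if $\vartheta>\pi$, and the lower one fails if $\vartheta<\pi$.}
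\end{remark}

\begin{thebibliography}{99}
\bibitem{AN} D. E. Apushkinskaya and A. I. Nazarov, \emph{On the boundary point principle for divergence-type equations}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. {\bf 30} (2019), 677--699.
\bibitem{BB} R. F. Bass and K. Burdzy, \emph{A boundary Harnack principle in twisted H\"older domains}, Ann. of Math. {\bf 134} (1991), 253--276.
\bibitem{CC} S. Cao and Z.-Q. Chen, \emph{Boundary trace theorems for symmetric reflected diffusions}, arXiv:2410.19201.
\bibitem{C} J. Crank, \emph{The mathematics of diffusion}, Clarendon Press, Oxford, 1975.
\bibitem{Da} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. {\bf 65} (1977), 275--288.
\bibitem{DDE} G. David, S. Decio, M. Engelstein, M. Filoche, S. Mayboroda, and M. Michetti, \emph{Robin Green function estimates and a model of mammalian lungs}, arXiv:2507.13168.
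\bibitem{DPZ} R. Denk, J. Pr\"uss, and R. Zacher, \emph{Maximal $L_p$-regularity of parabolic problems with boundary dynamics of relaxation type}, J. Funct. Anal. {\bf 255} (2008), 3149--3187.
\bibitem{EO1} A. F. M. ter Elst and E. M. Ouhabaz, \emph{Analysis of the heat kernel of the Dirichlet-to-Neumann operator}, J. Funct. Anal. {\bf 267} (2014), 4066--4109.
\bibitem{EO2} A. F. M. ter Elst and E. M. Ouhabaz, \emph{Dirichlet-to-Neumann and elliptic operators on $C^{1+\kappa}$-domains: Poisson and Gaussian bounds}, J. Differential Equations {\bf 267} (2019), 4224--4273.
\bibitem{E} J. Escher, \emph{Quasilinear parabolic systems with dynamical boundary conditions}, Comm. Partial Differential Equations {\bf 18} (1993), 1309--1364.
\bibitem{FIK} M. Fila, K. Ishige, and T. Kawakami, \emph{The large diffusion limit for the heat equation with a dynamical boundary condition}, Commun. Contemp. Math. {\bf 23} (2021), Paper No. 2050003.
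\bibitem{FIKL} M. Fila, K. Ishige, T. Kawakami, and J. Lankeit, \emph{The large diffusion limit for the heat equation in the exterior of the unit ball with a dynamical boundary condition}, Discrete Contin. Dyn. Syst. {\bf 40} (2020), 6529--6546.
\bibitem{FOT} M. Fukushima, Y. Oshima, and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, Berlin, 2011.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.
\bibitem{GrS} A. Grigor'yan and L. Saloff-Coste, \emph{Heat kernel on manifolds with ends}, Ann. Inst. Fourier {\bf 59} (2009), 1917--1997.
\bibitem{GV} M. Grothaus and R. Vo{\ss}hall, \emph{Construction and analysis of sticky reflected diffusions}, arXiv:1412.3975.
\bibitem{GS} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque {\bf 336} (2011).
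\bibitem{IKK1} K. Ishige, S. Katayama, and T. Kawakami, \emph{Fundamental solution to the heat equation with a dynamical boundary condition}, arXiv:2410.08430.
\bibitem{IKK2} K. Ishige, S. Katayama, and T. Kawakami, \emph{Fundamental solution and diffusion limits for the heat equation in a half-space with a diffusive dynamical boundary condition}, arXiv:2604.00497.
\bibitem{KM} N. Kajino and M. Murugan, \emph{Heat kernel estimates for boundary traces of reflected diffusions on uniform domains}, arXiv:2312.08546.
\bibitem{Ke} C. E. Kenig, \emph{Harmonic analysis techniques for second order elliptic boundary value problems}, CBMS Regional Conf. Ser. in Math. {\bf 83}, Amer. Math. Soc., 1994.
\bibitem{LS} J. Lierl and L. Saloff-Coste, \emph{The Dirichlet heat kernel in inner uniform domains: local results, compact domains and non-symmetric forms}, J. Funct. Anal. {\bf 266} (2014), 4189--4235.
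\bibitem{M} M. Murugan, \emph{Heat kernel for reflected diffusion and extension property on uniform domains}, Probab. Theory Related Fields {\bf 190} (2024), 543--599.
\bibitem{N} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. {\bf 80} (1958), 931--954.
\bibitem{SV} P. Stollmann and J. Voigt, \emph{Perturbation of Dirichlet forms by measures}, Potential Anal. {\bf 5} (1996), 109--138.
\bibitem{St} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces. III. The parabolic Harnack inequality}, J. Math. Pures Appl. {\bf 75} (1996), 273--297.
\bibitem{W} F.-Y. Wang, \emph{Super and weak Poincar\'e inequalities for sticky-reflected diffusion processes}, arXiv:2508.18846.
\end{thebibliography}
\end{document}
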